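\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{defn}{Definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fa}{\mathfrak{a}}

\begin{document}
\title[A Nadel type vanishing theorem]
{Arithmetic genus and a Nadel type vanishing theorem for metrics with non-isolated poles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\varphi$ be a semipositive singular metric on a nef line bundle $L$ over a
projective manifold $X$. We prove that $2p_a(W)-2\le (K_X+L)\cdot W$ for every
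generically Gorenstein curve $W$ in the multiplier subscheme of $\varphi$,
provided that no component of $W$ lies on a surface of positive Lelong number.
We deduce a vanishing theorem for ideals containing $\cI(\varphi)$. As an
application, we obtain a very ampleness criterion for $K_X+mL$ in which the
Seshadri constant is replaced by a Seshadri constant modulo curves.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complex projective manifold of dimension $n$ and let $(L,\varphi)$
be a pseudo-effective pair, that is, a $\mathbb Q$-line bundle with a singular
metric whose local weights are plurisubharmonic. Nadel's theorem \cite{Nad}
gives the vanishing of the higher cohomology of adjoint bundles twisted by the
multiplier ideal $\cI(\varphi)$. J.~Cao \cite{Cao} replaced the strict positivity
in this theorem by a condition on the numerical dimension of $(L,\varphi)$; see
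\cite{GZ} and \cite{MQZ} for later developments.

For applications to linear systems another restriction matters. To interpolate
on a finite subscheme $T$, one needs a vanishing theorem for $\cI_T$, whereas
one can usually only arrange that $\cI(\varphi)\subset\cI_T$. This inclusion is
enough if the points of $T$ are \emph{isolated} in the zero set
$V(\cI(\varphi))$. Angehrn and Siu \cite{AS} showed how to isolate reduced points
at a cost depending only on $n$. For tangent vectors and higher jets, the
classical methods spend a second copy of $K_X$ (cf.\ \cite{Dem93}, \cite{ELN},
\cite{Siu}), or require a lower bound for Seshadri constants \cite{Dem92}. No
universal bound of the latter kind exists, because of Miranda's very singular
curves of small degree \cite[Section 5.2]{Laz}.

The aim of this article is to show that curves need not be removed, however
singular or non-reduced they are, as long as they are maximal in the following
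sense.

\begin{defn}
Let $P(\varphi)$ be the set of points where the Lelong number $\nu(\varphi,x)$ is
positive. An irreducible subvariety $V\subset P(\varphi)$ is \emph{maximal for
$\varphi$} if no strictly larger irreducible subvariety is contained in
$P(\varphi)$.
\end{defn}

By a \emph{curve} we mean a projective scheme $W$ of pure dimension one without
embedded points, and we set $p_a(W)=1-\chi(\cO_W)$. Our first result is an
adjunction inequality for the arithmetic genus.

\begin{thm}\label{genus}
Let $(L,\varphi)$ be a pseudo-effective pair with $L$ nef. Let $W\subset X$ be a
generically Gorenstein curve such that $\cI(\varphi)\subset\cI_W$. If every
irreducible component of $W$ is maximal for $\varphi$, then
$$2p_a(W)-2\le (K_X+L)\cdot W .$$
\end{thm}

Subadjunction \cite{Kaw} gives such an inequality for a curve which is a minimal
log canonical centre, and hence smooth. Linkage \cite{PS74} gives it for a
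component of a reduced complete intersection. Theorem~\ref{genus} assumes
neither log canonicity nor reducedness. Nadel's theorem alone bounds $p_a(W)-1$
rather than $2p_a(W)-2$, and the missing factor two is exactly what is needed to
embed $W$. This leads to our main theorem.

\begin{thm}\label{main}
Let $(L,\varphi)$ be a pseudo-effective pair with $L$ nef, let $N$ be an ample
$\mathbb Q$-line bundle, and let $F$ be a line bundle numerically equivalent to
$L+N$. Let $r\ge1$. Assume that $\dim V(\cI(\varphi))\le r$ and that the
$r$-dimensional components of $V(\cI(\varphi))$ are maximal for $\varphi$.

Let $T$ be any subscheme of dimension at most $r-1$ with
$\cI(\varphi)\subset\cI_T$. Suppose that, for some ample line bundle $H$,
\begin{equation}\label{hyp}
N\cdot H^{r-1}\cdot V> H^{r-1}\cdot T
\end{equation}
for every $r$-dimensional component $V$ of $V(\cI(\varphi))$ meeting $T$. Then
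$$H^i(X,\cO_X(K_X+F)\otimes\cI_T)=0\qquad\text{for all } i\ge r .$$
\end{thm}

In \eqref{hyp}, $T$ stands for its $(r-1)$-dimensional cycle and $V$ is reduced.
The singularities of $V$ and the multiplicity of $\cI(\varphi)$ along $V$ play no
role. For $r=1$ the condition reads $N\cdot V>\len(T)$, and it is sharp.

We can now discard curves from the definition of the Seshadri constant
$\varepsilon(L,x)$.

\begin{defn}
For $L$ ample and $x\in X$, let $\sigma(L,x)$ be the supremum of
$\nu(\varphi,x)$ over all pseudo-effective pairs $(L,\varphi)$ such that
$P(\varphi)$ contains no subvariety of dimension at least two.
\end{defn}

This is a global variant of one of the successive minima of Ambro and Ito
\cite{AI}. One has $\sigma(L,x)\ge\varepsilon(L,x)$, and the ratio is unbounded.
Indeed, on a surface $\sigma(L,x)\ge\sqrt{L^2}$ at every point, while
$\varepsilon(L,x)$ can be arbitrarily small.

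\begin{thm}\label{crit}
Let $L$ be an ample line bundle such that $\sigma(L,x)\ge\sigma>0$ for all
$x\in X$. Then $K_X+mL$ is very ample for every integer
$$m>\frac{2n}{\sigma}+2 .$$
In particular, $K_X+(n+2)L$ is very ample if $\sigma>2$.
\end{thm}

These results fall short of Fujita's problem of finding a bound on $m$ which
depends on $n$ alone, since we do not bound $\sigma$ from below when $n\ge3$.
They reduce that problem to base loci of dimension at least two.
Remark~\ref{hesse} shows that Theorem~\ref{genus} fails in the presence of such
loci.

Although the statements concern complex manifolds, the proof of
Theorem~\ref{genus} goes through positive characteristic. The number
$\chi(\cO_W)+\frac12K_X\cdot W$ is the leading coefficient of the Euler
characteristic of the Frobenius thickenings of $W$. We filter these thickenings
by an ideal approximating $\varphi$, and Gorenstein duality provides the factor
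two. Studying Euler characteristics under iterated Frobenius is an idea from
local algebra, due to Peskine--Szpiro \cite{PS73} and Dutta \cite{Dut}. The
passage from a genus bound to an embedding follows
Catanese--Franciosi--Hulek--Reid \cite{CFHR}.

Section 2 collects what we need about multiplier ideals and Frobenius powers.
Theorems \ref{genus}, \ref{main} and \ref{crit} are proved in Sections 3, 4 and 5
respectively. The appendix proves the lemma of \cite{CFHR} in the form used here.

\section{Multiplier ideal sheaves and Frobenius powers}

We begin with conventions and standard facts, for which we refer to \cite{Dem}
and \cite{Laz}. A metric is written locally as $e^{-2\varphi}$, and
$\cI(\varphi)$ consists of the germs $f$ such that $|f|^2e^{-2\varphi}$ is
locally integrable. By Skoda's lemma,
\begin{equation}\label{skoda}
\nu(\varphi,x)<1\ \Rightarrow\ \cI(\varphi)_x=\cO_{X,x},\qquad
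\nu(\varphi,x)\ge n+s\ \Rightarrow\ \cI(\varphi)_x\subset\mathfrak m_x^{s+1}.
\end{equation}
By Siu's analyticity theorem, $P(\varphi)$ is a countable union of subvarieties.
Nadel's theorem says that if $F$ is a line bundle and $F-L$ is ample, then
\begin{equation}\label{nadel}
H^i(X,\cO_X(K_X+F)\otimes\cI(\varphi))=0\qquad\text{for } i\ge1 .
\end{equation}

Let $\fa\neq0$ be an ideal sheaf and let $c>0$ be rational. For a log resolution
$\pi:X'\to X$ with $\fa\,\cO_{X'}=\cO_{X'}(-D)$, set
\begin{equation}\label{algmult}
\cJ(\fa^c)=\pi_*\cO_{X'}(K_{X'/X}-\lfloor cD\rfloor).
\end{equation}
Locally this equals $\cI(c\log|g|)$, where $g$ is a finite system of generators
of $\fa$. If $Y\subset X$ is a smooth complete intersection not contained in
$V(\fa)$, the restriction theorem \cite[Section 9.5]{Laz} gives
\begin{equation}\label{restr}
\cJ\big(Y,(\fa\,\cO_Y)^c\big)\subset\cJ(\fa^c)\,\cO_Y .
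\end{equation}

The first lemma replaces $\varphi$ by an ideal. It is a form of the
quasi-equisingular approximation of \cite{DPS} and \cite[Section 3]{Cao}.

\begin{lemma}\label{approx}
Let $(L,\varphi)$ be a pseudo-effective pair. There is an ample line bundle $G$
such that, whenever $k\ge2$ and $kL$ is a line bundle, the ideal
$\fa_k=\cI(k\varphi)$ has the following properties:

$(i)$ $\fa_k\otimes\cO_X(kL+G)$ is globally generated;

$(ii)$ $\cJ(\fa_k^{1/(k-1)})\subset\cI(\varphi)$;

$(iii)$ $V(\cI(\varphi))\subset V(\fa_k)\subset P(\varphi)$.
\end{lemma}

\begin{proof}
Choose $H$ very ample such that $G=K_X+(n+1)H$ is ample. By \eqref{nadel} the
sheaf in $(i)$ is $0$-regular with respect to $H$, so it is globally generated.

For $(ii)$, let $g$ be a system of local generators of $\fa_k$ and let $f$ be a
germ in $\cJ(\fa_k^{1/(k-1)})$. We have
$$|f|^2e^{-2\varphi}=\big(|f|^2|g|^{-\frac2{k-1}}\big)^{\frac{k-1}k}
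\big(|f|^2|g|^2e^{-2k\varphi}\big)^{\frac1k}.$$
Both expressions in parentheses are locally integrable, so H\"older's inequality
gives $f\in\cI(\varphi)$. Finally, $(iii)$ follows from
$\fa_k\subset\cI(\varphi)$ and \eqref{skoda}.
\end{proof}

For a coherent sheaf $\cG$ with support of dimension at most one, we denote by
$[\cG]$ its one-dimensional cycle and by $\rho(\cG)$ the sum of the coefficients
of this cycle. By d\'evissage and the Riemann--Roch formula on integral curves,
\begin{equation}\label{rr}
\chi(\cG\otimes E)=\operatorname{rk}(E)\,\chi(\cG)+c_1(E)\cdot[\cG]
\end{equation}
for every vector bundle $E$.

In the rest of this section, $X$ is a smooth projective variety of dimension $n$
over an algebraically closed field of characteristic $p>0$. Let $q$ be a power of
$p$ and let $\Phi:X\to X$ be the corresponding iterate of the absolute Frobenius.
It is finite and flat of degree $q^n$. For an ideal $\cI$, we write $\cI^{[q]}$
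for the ideal generated by the $q$-th powers of its sections. Thus
$\Phi^*(\cO_X/\cI)=\cO_X/\cI^{[q]}$.

The next lemma is the easy inclusion between test ideals and multiplier ideals
(cf.\ \cite{HY}, \cite{BMS}).

\begin{lemma}\label{test}
Let $\pi:X'\to X$ be a log resolution of $\fa$, and define $\cJ(\fa^c)$ by
\eqref{algmult}. Then $\fa^{\lceil cq\rceil}\subset\cJ(\fa^c)^{[q]}$.
\end{lemma}

\begin{proof}
We work on an affine open set with \'etale coordinates $x_1,\dots,x_n$, and put
$dx=dx_1\wedge\dots\wedge dx_n$. Each regular function can be written uniquely as
$$u=\sum_{0\le\alpha_i<q}u_\alpha^q\,x^\alpha$$
with $u_\alpha$ regular. Let $\Tr$ be the trace map of $\Phi$ on rational
$n$-forms, that is, the iterated Cartier operator. It depends only on the
function field, preserves regular forms on every smooth model, and satisfies
$\Tr(h^q\theta)=h\Tr(\theta)$. Moreover,
$$u_\alpha\,dx=\Tr(\theta_\alpha),\qquad\text{where }
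\theta_\alpha=u\prod_i x_i^{q-1-\alpha_i}\,dx .$$
If $u\in\fa^{\lceil cq\rceil}$, the divisor of $\pi^*\theta_\alpha$ is at least
$\lceil cq\rceil D\ge q\lfloor cD\rfloor$. So the divisor of
$\pi^*(u_\alpha\,dx)$ is at least $\lfloor cD\rfloor$. This means that
$u_\alpha\in\cJ(\fa^c)$ for every $\alpha$, and the lemma follows.
\end{proof}

\begin{lemma}\label{frob}
Let $W\subset X$ be a curve and let $\cQ=\cO_X/\cI_W^{[q]}$. Then
$[\cQ]=q^{n-1}[\cO_W]$ and
\begin{equation}\label{chi}
2\chi(\cQ)=2q^n\chi(\cO_W)+(q^n-q^{n-1})\,K_X\cdot W .
\end{equation}
If $W$ is Gorenstein at a generic point $\eta$, then the Artin ring $\cQ_\eta$ is
Gorenstein.
\end{lemma}

\begin{proof}
Let $\eta$ be a generic point of $W$. The local ring $R=\cO_{X,\eta}$ is regular
of dimension $n-1$. The functor $\Phi^*$ is exact, and it sends the residue field
of $R$ to a module of length $q^{n-1}$. This gives the formula for $[\cQ]$. The
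same functor preserves minimal free resolutions. An Artin quotient of $R$ is
Gorenstein if and only if the last module in its minimal resolution has rank one,
so the last assertion follows.

Let $E=\Phi_*\cO_X$, a vector bundle of rank $q^n$. Duality for the finite map
$\Phi$ gives $\Phi_*\omega_X\simeq E^\vee\otimes\omega_X$. By the projection
formula,
$$\Phi_*\cQ\simeq\cO_W\otimes E,\qquad
\Phi_*(\cQ\otimes\omega_X)\simeq\cO_W\otimes E^\vee\otimes\omega_X .$$
As the ground field is perfect, $\Phi_*$ preserves Euler characteristics. Hence
\eqref{rr} gives
\begin{align*}
\chi(\cQ)&=q^n\chi(\cO_W)+c_1(E)\cdot W,\\
\chi(\cQ)+q^{n-1}K_X\cdot W&=q^n\chi(\cO_W)-c_1(E)\cdot W+q^nK_X\cdot W .
\end{align*}
The sum of these two equalities is \eqref{chi}.
\end{proof}

\section{Arithmetic genus}

We first prove an algebraic version of Theorem~\ref{genus} in characteristic $p$.
The following estimate will control the error term.

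\begin{lemma}\label{gg}
Let $Z$ be a curve and let $\cG$ be a globally generated coherent
$\cO_Z$-module. Then $\chi(\cG)\ge-h^1(\cO_Z)\,\rho(\cG)$.
\end{lemma}

\begin{proof}
By adding generating sections one at a time, we obtain a filtration of $\cG$
whose graded pieces are quotients of $\cO_Z$. A piece with finite support has
$\chi\ge0$. There are at most $\rho(\cG)$ other pieces. Each of them has
$h^1\le h^1(\cO_Z)$, since $H^1$ is right exact on $Z$.
\end{proof}

\begin{prop}\label{charp}
Let $X$ be a smooth projective variety over an algebraically closed field of
characteristic $p$. Let $B$ be a line bundle and $\fa$ an ideal such that
$\fa\otimes B$ is globally generated. Let $W\subset X$ be a generically
Gorenstein curve and let $c>0$. Assume that:

$(i)$ every irreducible component $C$ of $W$ is an irreducible component of
$V(\fa)$ and satisfies $B\cdot C\ge0$;

$(ii)$ $\fa^{\lceil cq\rceil}\subset\cI_W^{[q]}$ for every power $q$ of $p$.

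\noindent Then $-2\chi(\cO_W)\le(K_X+cB)\cdot W$.
\end{prop}

\begin{proof}
Let $n=\dim X$. Fix $q$ and set
$$t=\lceil cq\rceil,\qquad \cQ=\cO_X/\cI_W^{[q]},\qquad
\cQ_j=\fa^j\cQ,\qquad \cG_j=\cQ_j/\cQ_{j+1}.$$
By $(ii)$ we have $\cQ_t=0$.

\medskip
\textbf{Step 1: a lower bound for $\chi(\cQ)$.}
Let $Z$ be the union of those primary components of the scheme $V(\fa)$ which
belong to the generic points of $W$. By $(i)$, $Z$ is a well defined curve, and
$\cI_Z=\fa$ at these generic points. Note that $Z$ does not depend on $q$. Put
$\gamma=h^1(\cO_Z)$.

Let $\overline\cG_j$ be the quotient of $\cG_j$ by its largest subsheaf with
finite support. The sheaf $\cI_Z\overline\cG_j$ is supported on $W$ and vanishes
at the generic points of $W$. It is therefore zero, so $\overline\cG_j$ is an
$\cO_Z$-module. The sheaf $\overline\cG_j\otimes B^j$ is globally generated,
being a quotient of $\fa^j\otimes B^j$. Lemma~\ref{gg} and \eqref{rr} yield
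$$\chi(\cG_j)\ge\chi(\overline\cG_j)\ge-j\,B\cdot[\cG_j]-\gamma\,\rho(\cG_j).$$
Summing over $j$, we get
\begin{equation}\label{step1}
\chi(\cQ)\ge-\sum_{j=1}^{t-1}B\cdot[\cQ_j]-\gamma\,q^{n-1}\rho(\cO_W).
\end{equation}

\medskip
\textbf{Step 2: Gorenstein duality.}
Let $\eta$ be a generic point of $W$. By Lemma~\ref{frob}, $\cQ_\eta$ is an Artin
Gorenstein ring. Every ideal $\mathfrak b$ of this ring thus satisfies
$\len(\mathfrak b)+\len(\Ann\mathfrak b)=\len(\cQ_\eta)$. Since
$\cQ_j\cdot\cQ_{t-j}=0$, we obtain
$$[\cQ_j]+[\cQ_{t-j}]\le[\cQ]\qquad\text{for } 1\le j\le t-1,$$
as an inequality of cycles. The degree of $B$ is nonnegative on each component of
$W$, so
\begin{equation}\label{step2}
2\sum_{j=1}^{t-1}B\cdot[\cQ_j]\le(t-1)\,q^{n-1}B\cdot W\le c\,q^n\,B\cdot W .
\end{equation}

\medskip
\textbf{Step 3: passing to the limit.}
Together, \eqref{chi}, \eqref{step1} and \eqref{step2} give
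$$q^n\big(2\chi(\cO_W)+K_X\cdot W+cB\cdot W\big)
\ge q^{n-1}\big(K_X\cdot W-2\gamma\,\rho(\cO_W)\big).$$
We divide by $q^n$ and let $q\to\infty$.
\end{proof}

We now return to the complex numbers.

\begin{prop}\label{char0}
Let $X$ be a complex projective manifold, $B$ a nef line bundle, and $\fa\ne0$ an
ideal such that $\fa\otimes B$ is globally generated. Let $c>0$ be rational, and
let $W$ be a generically Gorenstein curve with $\cJ(\fa^c)\subset\cI_W$. If every
irreducible component of $W$ is an irreducible component of $V(\fa)$, then
$$2p_a(W)-2\le(K_X+cB)\cdot W .$$
\end{prop}

\begin{proof}
Fix a log resolution $\pi$ of $\fa$, with divisor $D$ as in \eqref{algmult}.
Choose a Zariski open set $U\subset X$ such that $U\cap W$ is Gorenstein and
dense in $W$, and such that $U\cap V(\fa)=U\cap W$ as sets. We spread out
$X,B,\fa,W,U,\pi$, the components of $W$ and of $D$, and a finite set of
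generating sections of $\fa\otimes B$, over a finitely generated subring
$R\subset\mathbb C$.

We use generic flatness and generic base change for proper direct images
(cf.\ \cite[Section 2]{MS}). After inverting a nonzero element of $R$, the
following statements hold on the geometric fibre $X_s$ over any closed point $s$
of $\operatorname{Spec}R$.
\begin{itemize}
\item $X_s$ is a smooth projective variety, $\pi_s$ is a log resolution of
$\fa_s$, and $\fa_s\otimes B_s$ is globally generated.
\item The formation of \eqref{algmult} commutes with reduction. In particular,
$\cJ(\fa_s^c)\subset\cI_{W_s}$.
\item $W_s$ is a curve. Its open subset $U_s\cap W_s$ is dense and Gorenstein,
and equals $U_s\cap V(\fa_s)$ as a set.
\item The components of $W$ remain integral, with the same multiplicities and the
same degrees with respect to $B$ and $K_X$. Also $\chi(\cO_{W_s})=\chi(\cO_W)$.
\end{itemize}
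Thus condition $(i)$ of Proposition~\ref{charp} holds on $X_s$, and
Lemma~\ref{test} gives condition $(ii)$. The inequality obtained on $X_s$ is the
required one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{genus}]
Let $G$ and $\fa_k$ be as in Lemma~\ref{approx}. By part $(iii)$ of that lemma
and maximality, every irreducible component of $W$ is an irreducible component of
$V(\fa_k)$. By parts $(i)$ and $(ii)$, Proposition~\ref{char0} applies with
$B=kL+G$ and $c=1/(k-1)$. Hence
$$2p_a(W)-2\le\Big(K_X+\frac{kL+G}{k-1}\Big)\cdot W ,$$
and we let $k\to\infty$.
\end{proof}

\begin{remark}
Here is a concrete case. Let $W\subset\mathbb P^n$ be a reduced curve. Suppose
that $W$ is a union of irreducible components of the common zero set of some
forms $g_i$ of degree $d$, all vanishing to order at least $\mu\ge1$ along $W$.
Taking $\varphi=\frac{n-1}{\mu}\log|g|$, we find
$$2p_a(W)-2\le\Big(\frac{(n-1)d}{\mu}-n-1\Big)\deg W .$$
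For $\mu=1$ this is the bound given by linkage. It is an equality for complete
intersections of forms of degree $d$.
\end{remark}

\begin{remark}\label{hesse}
Maximality cannot be omitted, even if $V(\cI(\varphi))$ has dimension one. On
$\mathbb P^3$, consider
$$L=\cO(6),\qquad\varphi=\tfrac23\log|(x^3-y^3)(y^3-z^3)(z^3-x^3)| .$$
The nine planes meet three at a time along twelve lines. These lines form a
reduced curve $W$, which is the zero set of $\cI(\varphi)$. The curve $W$ is the
cone over twelve points of $\mathbb P^2$. Comparing its graded ring with the
normalization in degrees $0,1,2,3$, we see that the $\delta$-invariant of the
vertex is at least $11+9+6+2=28$. Thus
$$2p_a(W)-2\ge2(28-12)=32>24=(K_{\mathbb P^3}+L)\cdot W .$$
\end{remark}

\begin{remark}
The Gorenstein condition is needed as well. Let $n=3$, and let $C$ be a smooth
complete intersection of two sections $g=(g_1,g_2)$ of an ample line bundle $B$.
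For $L=3B$ and $\varphi=3\log|g|$ we have $\cI(\varphi)=\cI_C^2$. The curve $W$
defined by this ideal satisfies
$$2p_a(W)-2=(3K_X+10B)\cdot C>(3K_X+9B)\cdot C=(K_X+L)\cdot W .$$
\end{remark}

\section{A Nadel type vanishing theorem}

The curves which obstruct vanishing are automatically generically Gorenstein.
This is the content of the next lemma, whose proof is postponed to the appendix.

\begin{lemma}[cf.\ \cite{CFHR}]\label{cfhr}
Let $Z$ be a complex projective scheme of dimension at most one, $T\subset Z$ a
finite subscheme, and $A$ a line bundle on $Z$. If $H^1(Z,A\otimes\cI_T)\ne0$,
there is a generically Gorenstein curve $W\subset Z$ such that
$$A\cdot W\le2p_a(W)-2+\len(T\cap W).$$
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $Z$ be the subscheme defined by $\cI(\varphi)$. Put $A=\cO_X(K_X+F)$ and
$\cG=\cI_T/\cI_Z$. By \eqref{nadel},
$$H^i(X,A\otimes\cI_T)\simeq H^i(X,A\otimes\cG)\qquad\text{for } i\ge1 .$$
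The right hand side is zero for $i>\dim Z$. We may therefore assume that
$\dim Z=r$, so that $r\le n-1$. We suppose that $H^r(X,A\otimes\cG)\ne0$ and
derive a contradiction.

\medskip
\textbf{Step 1: algebraic approximation.}
In the notation of Lemma~\ref{approx}, set
$$\fa=\fa_k,\qquad B=kL+G,\qquad c=\frac1{k-1},\qquad N'=F-cB .$$
The class of $N'$ tends to that of $N$ as $k\to\infty$. We fix $k$ so large that
$N'$ is ample and the finitely many inequalities \eqref{hyp} hold with $N'$ in
place of $N$. The bundle $B$ is nef and $\cJ(\fa^c)\subset\cI_Z$. By maximality,
the $r$-dimensional components of $Z$ are irreducible components of $V(\fa)$.

\medskip
\textbf{Step 2: reduction to dimension one.}
This step is empty when $r=1$. Otherwise, choose $a_1$ so large that $a_1H$ is
very ample and $H^r(X,A(a_1H)\otimes\cG)=0$. Let $S_1\in|a_1H|$ be general. It
contains no associated point of $Z$ or of $T$. Hence $\cG|_{S_1}$ is the ideal of
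$T\cap S_1$ in $Z\cap S_1$, and we have an exact sequence
$$0\to A\otimes\cG\to A(S_1)\otimes\cG\to
\cO_{S_1}(K_{S_1}+F)\otimes\cG|_{S_1}\to0 .$$
It shows that $H^{r-1}$ of the last sheaf is nonzero.

We perform this operation $r-1$ times in all, with general divisors
$S_j\in|a_jH|$. We obtain a projective manifold $Y=S_1\cap\dots\cap S_{r-1}$ not
contained in $V(\fa)$. If $r=1$, we take $Y=X$. Writing $Z'=Z\cap Y$ and
$T'=T\cap Y$, we have
\begin{equation}\label{nonvan}
H^1\big(Z',\cO_{Z'}(K_Y+F)\otimes\cI_{T'/Z'}\big)\ne0 .
\end{equation}
Let $a=a_1\cdots a_{r-1}$, with $a=1$ if $r=1$. Since the $S_j$ are general, the
following properties hold.
\begin{itemize}
\item By Bertini's theorem, the one-dimensional components of $Z'$ are the
integral curves $V\cap Y$, where $V$ runs over the $r$-dimensional components of
$Z$. They satisfy $N'\cdot(V\cap Y)=a\,N'\cdot H^{r-1}\cdot V$.
\item Each $V\cap Y$ is an irreducible component of $V(\fa)\cap Y$. Indeed, $V$
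meets the other components of $V(\fa)$ in dimension at most $r-1$.
\item The scheme $T'$ is finite of length $a\,H^{r-1}\cdot T$. For $r\ge2$, this
holds because $Y$ meets $T$ only at points where $T$ is Cohen--Macaulay of
dimension $r-1$.
\end{itemize}

\medskip
\textbf{Step 3: conclusion.}
By \eqref{nonvan} and Lemma~\ref{cfhr}, there is a generically Gorenstein curve
$W\subset Z'$ with
$$(K_Y+F)\cdot W\le2p_a(W)-2+\len(T'\cap W).$$
By \eqref{restr} we have $\cJ(Y,(\fa\,\cO_Y)^c)\subset\cI_{Z'}\subset\cI_W$. So
Proposition~\ref{char0} applies on $Y$ and gives
$$2p_a(W)-2\le(K_Y+cB)\cdot W .$$
When we add these inequalities, both the genus and the canonical class cancel:
$$N'\cdot W\le\len(T'\cap W).$$
As $N'$ is ample, some component $V\cap Y$ of $W$ meets $T'$. Then $V$ meets $T$,
and
$$a\,N'\cdot H^{r-1}\cdot V\le N'\cdot W\le\len(T')=a\,H^{r-1}\cdot T .$$
This contradicts the choice of $k$ in Step 1.
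\end{proof}

\begin{remark}
Equality cannot be allowed in \eqref{hyp}. Let $C$ be a smooth curve and let
$X=C\times\mathbb P^1$. Let $L=\mathrm{pr}_2^*\cO(1)$, with the metric defined by
the divisor $V=C\times\{0\}$. Take a nonzero effective divisor $T$ on $V\simeq C$,
and put $N=\mathrm{pr}_1^*\cO_C(T)+L$. Then $N\cdot V=\len(T)$ and
$K_X+L+N=\mathrm{pr}_1^*(K_C+T)$. By the residue theorem, the sections of this
bundle do not surject onto its restriction to $T$. So the group $H^1$ in
Theorem~\ref{main} is nonzero.
\end{remark}

\section{A numerical criterion}

We prove Theorem~\ref{crit} in a form which covers arbitrary jets.

\begin{prop}\label{jets}
Let $L$ be an ample line bundle. Let $T$ be a finite subscheme supported at
$x_1,\dots,x_l$, and let $s_j\ge0$ be integers such that
$\mathfrak m_{x_j}^{s_j+1}\subset\cI_{T,x_j}$. Let $d\ge1$ be the least degree
$L\cdot C$ of an integral curve $C$ meeting $T$. If the integer $m$ satisfies
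$$m>\sum_{j=1}^l\frac{n+s_j}{\sigma(L,x_j)}+\frac{\len(T)}{d},$$
then the restriction map $H^0(X,K_X+mL)\to H^0(T,(K_X+mL)|_T)$ is surjective.
\end{prop}

\begin{proof}
By the definition of $\sigma$, we can choose pseudo-effective pairs
$(L,\varphi_j)$ and positive rational numbers $c_j$ such that each
$P(\varphi_j)$ is a countable union of points and curves, and
$$c_j\,\nu(\varphi_j,x_j)\ge n+s_j,\qquad c:=\sum_jc_j<m-\frac{\len(T)}d .$$
Consider the metric $\varphi=\sum_jc_j\varphi_j$ on $cL$. By \eqref{skoda} we
have $\cI(\varphi)\subset\cI_T$ and
$V(\cI(\varphi))\subset P(\varphi)=\bigcup_jP(\varphi_j)$. Hence
$\dim V(\cI(\varphi))\le1$, and each one-dimensional component of this set is
maximal for $\varphi$.

The ample $\mathbb Q$-line bundle $N=(m-c)L$ has degree greater than $\len(T)$ on
every curve meeting $T$. Theorem~\ref{main} with $r=1$ gives
$H^1(X,\cO_X(K_X+mL)\otimes\cI_T)=0$, and the surjectivity follows.
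\end{proof}

\begin{proof}[Proof of Theorem~\ref{crit}]
It suffices to treat subschemes $T$ of length two. The sum $\sum_j(n+s_j)$ equals
$2n$ for two distinct points, and $n+1\le2n$ for a tangent vector. Thus
Proposition~\ref{jets} applies as soon as $m>2n/\sigma+2$.
\end{proof}

\begin{remark}
Suppose that the sections of $kL$ vanishing to order at least $\tau k$ at $x$
have a common zero set of dimension at most one, and that $n\ge2$. They define a
metric on $L$ which shows that $\sigma(L,x)\ge\tau$.

Consequently, if $m\ge3$ and $K_X+mL$ is not very ample, there is a point $x$
with the following property. For every $\tau>2n/(m-2)$ and every $k\ge1$, the
sections of $kL$ vanishing to order at least $\tau k$ at $x$ all vanish on a
common surface.
\end{remark}

\section{Appendix}

We prove Lemma~\ref{cfhr}. The method is the ``automatic adjunction'' of
\cite{CFHR}. We include it because our scheme $Z$ may have embedded or isolated
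points.

\begin{proof}[Proof of Lemma~\ref{cfhr}]
The hypothesis forces $\dim Z=1$. Let $\omega_Z$ be the dualizing sheaf, so that
$\Hom(\cG,\omega_Z)\simeq H^1(Z,\cG)^*$ for every coherent sheaf $\cG$
\cite[III.7]{Har}. In particular, $\omega_Z$ has no nonzero subsheaf with finite
support.

By hypothesis there is a nonzero map $u:A\otimes\cI_T\to\omega_Z$. Let
$W\subset Z$ be defined by the annihilator of its image $\mathcal M$. Since
$\cO_W$ embeds in $\mathcal{E}nd(\mathcal M)$, it has no nonzero subsheaf with
finite support either. So $W$ is a curve, and
$$\mathcal M\subset\mathcal{H}om(\cO_W,\omega_Z)=\omega_W .$$

Let $v:A\otimes\cI_T\to A\otimes\cO_W$ be the natural map. Outside $T$ its source
is invertible, so $u$ and $v$ have the same kernel there. Hence $u(\ker v)$ and
$v(\ker u)$ have finite support, and both are zero. We thus obtain an injection
\begin{equation}\label{inj}
A\otimes\cI_T\cO_W\hookrightarrow\omega_W .
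\end{equation}
At a generic point of $W$, the modules $\cO_W$ and $\omega_W$ have the same finite
length, so \eqref{inj} is an isomorphism at that point. It follows that $W$ is
generically Gorenstein and that the cokernel of \eqref{inj} has finite support.

Finally, $W$ is Cohen--Macaulay, so $\chi(\omega_W)=-\chi(\cO_W)$. Taking Euler
characteristics in \eqref{inj}, we obtain
$$\chi(\cO_W)+A\cdot W-\len(T\cap W)\le-\chi(\cO_W),$$
which is the required inequality.
\end{proof}

\begin{thebibliography}{CFHR}

\bibitem[AI]{AI} F.~Ambro, A.~Ito, \emph{Successive minima of line bundles},
Adv. Math. 365 (2020).

\bibitem[AS]{AS} U.~Angehrn, Y.-T.~Siu, \emph{Effective freeness and point
separation for adjoint bundles}, Invent. Math. 122 (1995).

\bibitem[BMS]{BMS} M.~Blickle, M.~Musta\c t\u a, K.~Smith, \emph{Discreteness and
rationality of $F$-thresholds}, Michigan Math. J. 57 (2008).

\bibitem[Cao]{Cao} J.~Cao, \emph{Numerical dimension and a
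Kawamata--Viehweg--Nadel type vanishing theorem on compact K\"ahler manifolds},
Compos. Math. 150 (2014).

\bibitem[CFHR]{CFHR} F.~Catanese, M.~Franciosi, K.~Hulek, M.~Reid,
\emph{Embeddings of curves and surfaces}, Nagoya Math. J. 154 (1999).

\bibitem[Dem92]{Dem92} J.-P.~Demailly, \emph{Singular Hermitian metrics on
positive line bundles}, Lecture Notes in Math. 1507, Springer, 1992.

\bibitem[Dem93]{Dem93} J.-P.~Demailly, \emph{A numerical criterion for very ample
line bundles}, J. Differential Geom. 37 (1993).

\bibitem[Dem]{Dem} J.-P.~Demailly, \emph{Analytic methods in algebraic geometry},
International Press, 2012.

\bibitem[DPS]{DPS} J.-P.~Demailly, T.~Peternell, M.~Schneider,
\emph{Pseudo-effective line bundles on compact K\"ahler manifolds}, Internat. J.
Math. 12 (2001).

\bibitem[Dut]{Dut} S.~P.~Dutta, \emph{Frobenius and multiplicities}, J. Algebra 85
(1983).

\bibitem[ELN]{ELN} L.~Ein, R.~Lazarsfeld, M.~Nakamaye, \emph{Zero-estimates,
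intersection theory, and a theorem of Demailly}, in Higher-dimensional complex
varieties (Trento, 1994), de Gruyter, 1996.

\bibitem[GZ]{GZ} Q.~Guan, X.~Zhou, \emph{A proof of Demailly's strong openness
conjecture}, Ann. of Math. 182 (2015).

\bibitem[HY]{HY} N.~Hara, K.~Yoshida, \emph{A generalization of tight closure and
multiplier ideals}, Trans. Amer. Math. Soc. 355 (2003).

\bibitem[Har]{Har} R.~Hartshorne, \emph{Algebraic geometry}, Springer, 1977.

\bibitem[Kaw]{Kaw} Y.~Kawamata, \emph{Subadjunction of log canonical divisors,
II}, Amer. J. Math. 120 (1998).

\bibitem[Laz]{Laz} R.~Lazarsfeld, \emph{Positivity in algebraic geometry I, II},
Springer, 2004.

\bibitem[MQZ]{MQZ} X.~Meng, C.~Qing, X.~Zhou, \emph{Vanishing theorems for
pseudo-effective line bundles}, arXiv:2602.13821.

\bibitem[MS]{MS} M.~Musta\c t\u a, V.~Srinivas, \emph{Ordinary varieties and the
comparison between multiplier ideals and test ideals}, Nagoya Math. J. 204 (2011).

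\bibitem[Nad]{Nad} A.~Nadel, \emph{Multiplier ideal sheaves and
K\"ahler--Einstein metrics of positive scalar curvature}, Ann. of Math. 132
(1990).

\bibitem[PS73]{PS73} C.~Peskine, L.~Szpiro, \emph{Dimension projective finie et
cohomologie locale}, Publ. Math. IH\'ES 42 (1973).

\bibitem[PS74]{PS74} C.~Peskine, L.~Szpiro, \emph{Liaison des vari\'et\'es
alg\'ebriques I}, Invent. Math. 26 (1974).

\bibitem[Siu]{Siu} Y.-T.~Siu, \emph{Effective very ampleness}, Invent. Math. 124
(1996).

\end{thebibliography}
\end{document}
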